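# A short proof that AC-KBO is a simplification order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamada, Winkler, Hirokawa and Middeldorp proved that their Knuth–Bendix order for associative-commutative symbols is an AC-compatible simplification order. We give a short, self-contained proof of the full theorem. The three AC clauses of the definition become one inequality in an ordered monoid, and their transitivity becomes a triangle inequality. The inequality says that, after a common part is removed, one interval lies above another. Closure under substitutions, the hardest part of the original proof, follows because substitution shrinks these intervals.

## 1. Introduction

**Previous results.** Steinbach [3] extended the Knuth–Bendix order (KBO) [2] to associative-commutative (AC) symbols that are minimal in the precedence. Korovin and Voronkov [4] removed this restriction, using ideas from Rubio's AC-RPO [5].

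Yamada, Winkler, Hirokawa and Middeldorp [1] showed that the non-ground order of [4] is not closed under contexts. They introduced AC-KBO, which extends Steinbach's order. Their main theorem [1, Theorem 5.10] states that AC-KBO is an AC-compatible simplification order. Its proof uses nine lemmas (5.4–5.9 and A.1–A.3) and refers to the standard KBO proof for several cases.

Lochmann and Sternagel [6] verified the correctness of AC-KBO in Isabelle/HOL. I know of no other proof. A unified treatment of AC orders is still listed as future work by Saito and Hirokawa [7].

**What is new.** The theorem is that of [1], with no added hypothesis. Precedences may be partial, terms may contain variables, and there may be several AC symbols and a unary symbol of weight zero. The contribution is the proof, which rests on two observations.

1. The AC case is a single inequality between *additive* keys. The three clauses of the definition therefore never have to be treated separately.
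2. Every multiset of AC arguments has a lower and an upper key, and substitution moves both inwards. By additivity, the only case needing an argument is that of a single variable.

The only outside facts used are that lexicographic products and finite multiset extensions of strict orders are strict orders [8, Sections 2.4–2.5]. The proof in [1] uses these too. Section 5 compares the two proofs.

## 2. The order and the theorem

Terms are built from variables and function symbols of fixed arity. Some binary symbols are declared AC, and $=_{AC}$ is the congruence generated by their associativity and commutativity. We write $|t|_x$ for the number of occurrences of the variable $x$ in $t$.

Fix a strict partial order $>$ on function symbols, the *precedence*. Fix weights $w(g)\in\mathbb N$ and $w_0>0$, with $w(c)\ge w_0$ for every constant $c$. The weight $w(t)$ of a term is the sum of the weights of its symbol occurrences, each variable counting $w_0$. Write
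$$s\gtrsim t \quad\text{if}\quad w(s)\ge w(t)\ \text{ and }\ |s|_x\ge |t|_x \text{ for all variables } x .$$

As in [1], we assume *admissibility*: a unary symbol of weight $0$ is greater than every other symbol. There is at most one such symbol. If it exists, we call it $e$.

Multisets are finite. We write $+$ for their sum and $-$ for their truncated difference. For a relation $\succ$ on terms, $\succ^{\rm lex}$ is the usual lexicographic extension. We write $M\succ^{\rm mul}N$ if $M=X+U$ and $N=Y+U$, where $X\neq\emptyset$ and every $v\in Y$ satisfies $u\succ v$ for some $u\in X$. In both extensions, and in equations between multisets, equality of terms means $=_{AC}$.

The following notions depend on an AC symbol $f$, which will be clear from the context. The *top-flattening* of a term is the multiset given by
$$\nabla f(t_1,t_2)=\nabla t_1+\nabla t_2,\qquad \nabla t=\{t\}\ \text{ if the root of $t$ is not $f$}.$$
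A non-variable term with root $g\ne f$ is *small* if $g<f$, and *big* otherwise. In particular, a root incomparable with $f$ makes the term big. A multiset $S$ is *flat* if none of its terms has root $f$. It then splits into its big terms, variables and small terms:
$$S=S_{\rm big}+S_{\rm var}+S_{\rm small}.$$

For flat $S$ and $T$, put $D=T_{\rm big}+(T_{\rm var}-S_{\rm var})$. Write $S\gg T$ if one of the following holds:

- (a) $S_{\rm big}\succ^{\rm mul}D$;
- (b) $S_{\rm big}=D$ and $|S|>|T|$;
- (c) $S_{\rm big}=D$, $|S|=|T|$ and $S_{\rm small}\succ^{\rm mul}T_{\rm small}$.

**Definition** (AC-KBO, [1, Definition 5.1]). The relation $\succ$ is defined recursively. We have $s\succ t$ if $s\gtrsim t$ and either $w(s)>w(t)$, or $w(s)=w(t)$ and one of these cases applies:

- **Case 0.** $t$ is a variable and $s=g^k(t)$ for a unary symbol $g$ and some $k>0$.
- **Case 1.** $s=g(s_1,\dots,s_n)$, $t=h(t_1,\dots,t_m)$ and $g>h$.
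- **Case 2.** $s=g(s_1,\dots,s_n)$ and $t=g(t_1,\dots,t_n)$, where $g$ is not AC and $(s_1,\dots,s_n)\succ^{\rm lex}(t_1,\dots,t_n)$.
- **Case 3.** $s$ and $t$ have the same AC root $f$, and $\nabla s\gg\nabla t$.

**Theorem.** *The relation $\succ$ is an AC-compatible simplification order. That is:*

1. *$s'=_{AC}s\succ t=_{AC}t'$ implies $s'\succ t'$;*
2. *$\succ$ is irreflexive and transitive;*
3. *$s\succ t$ whenever $t$ is a proper subterm of $s$;*
4. *$s\succ t$ implies $C[s]\succ C[t]$ for every context $C$;*
5. *$s\succ t$ implies $s\sigma\succ t\sigma$ for every substitution $\sigma$.*

The signature is finite in [1], so well-foundedness follows from Dershowitz's theorem that simplification orders over finite signatures are well-founded [9]. The proof below does not need finiteness.

## 3. Proof

We use two elementary facts about weights.

- **(W1)** If $t$ is a proper subterm of $s$, then $s\gtrsim t$. The weights are equal only if $s=e^k(t)$ for some $k>0$.
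- **(W2)** Let $s\gtrsim t$, and let $(s',t')$ be $(C[s],C[t])$ or $(s\sigma,t\sigma)$. Then $s'\gtrsim t'$, and $w(s')=w(t')$ only if $w(s)=w(t)$.

Every term weighs at least $w_0>0$, so $g(t_1,\dots,t_n)$ is heavier than $t_i$ unless $g=e$. This gives (W1). For (W2), a context changes neither $w(s)-w(t)$ nor the numbers $d_x=|s|_x-|t|_x\ge0$. For a substitution,
$$|s\sigma|_y-|t\sigma|_y=\sum_x d_x\,|x\sigma|_y,$$
$$w(s\sigma)-w(t\sigma)=w(s)-w(t)+\sum_x d_x\,(w(x\sigma)-w_0),$$
and all summands are non-negative.

### 3.1 AC-compatibility

Applying an AC axiom anywhere in a term preserves its size, weight, variable counts and root. It also preserves, up to $=_{AC}$, the top-flattenings and the arguments of a non-AC root. A term $g^k(x)$ is alone in its AC-class.

The definition inspects nothing else. By induction on the size of $s$, whether $s\succ t$ holds therefore depends only on the AC-classes of $s$ and $t$. This proves part 1. **From now on we identify AC-equal terms.**

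### 3.2 Case 3 is one inequality

A *key* is a triple $(M,n,N)$, where $M$ and $N$ are multisets of terms and $n\in\mathbb N$. Keys are added componentwise. Let $\sqsupset$ compare keys lexicographically, using $\succ^{\rm mul}$, $>$ and $\succ^{\rm mul}$, and let $\sqsupseteq$ be its reflexive closure. Abbreviate $[M]=(M,0,\emptyset)$. Directly from the definition of $\succ^{\rm mul}$,
$$a\sqsupset b\ \Longrightarrow\ a+c\sqsupset b+c,\qquad\qquad M\supseteq N\ \Longrightarrow\ [M]\sqsupseteq[N]. \tag{1}$$

The *lower* and *upper keys* of a flat multiset $S$ are
$$\operatorname{lo}(S)=(S_{\rm big},\,|S|,\,S_{\rm small}),\qquad \operatorname{hi}(S)=\operatorname{lo}(S)+[S_{\rm var}].$$
Both are additive in $S$. In the lower key a variable contributes only to the count, while the upper key treats it as a big term.

Clauses (a), (b) and (c) are exactly the three ways of winning a lexicographic comparison:
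$$S\gg T\iff \operatorname{lo}(S)\sqsupset \operatorname{lo}(T)+[T_{\rm var}-S_{\rm var}]. \tag{2}$$

### 3.3 Strict order

We show by induction on $n$ that $\succ$ is a strict order on the terms of size at most $n$. For $n=0$ there is nothing to prove. In the inductive step, $\succ^{\rm lex}$ and $\sqsupset$ are strict orders on the tuples and keys built from terms of size less than $n$.

A relation $s\succ s$ could only come from case 2 or 3. It would make such a tuple or key greater than itself. So $\succ$ is irreflexive.

Let $r\succ s\succ t$. Then $r\gtrsim t$, and we are done unless the three weights are equal. In that situation $r$ and $s$ are not variables. If $t$ is a variable, it occurs in $r$, so $r=e^k(t)$ by (W1) and case 0 applies.

Otherwise $\operatorname{root}(r)\ge\operatorname{root}(s)\ge\operatorname{root}(t)$, and case 1 applies unless the three roots coincide. For a common non-AC root, use the transitivity of $\succ^{\rm lex}$. For a common AC root, let $R,S,T$ be the top-flattenings of $r,s,t$. By (2) and (1),
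$$
\begin{aligned}
\operatorname{lo}(R)&\sqsupset \operatorname{lo}(S)+[S_{\rm var}-R_{\rm var}]\\
&\sqsupset \operatorname{lo}(T)+[T_{\rm var}-S_{\rm var}]+[S_{\rm var}-R_{\rm var}]\\
&\sqsupseteq \operatorname{lo}(T)+[T_{\rm var}-R_{\rm var}].
\end{aligned}
$$
The last step is the triangle inequality for truncated difference. Hence $R\gg T$ and $r\succ t$, which proves part 2.

It follows that $\sqsupset$ is a strict order on all keys. By (1), inequalities between keys may therefore be added.

### 3.4 Subterm property

By transitivity it suffices to prove $s\succ t$ when $t$ is an argument of $s$. We use induction on the size of $t$. By (W1), we may assume that $w(s)=w(t)$ and $s=e(t)$.

If $t$ is a variable, case 0 applies. If its root is a function symbol other than $e$, case 1 applies by admissibility. If $t=e(u)$, then $t\succ u$ by induction, and case 2 applies. This proves part 3.

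### 3.5 Intervals

Think of a flat multiset $S$ as the interval from $\operatorname{lo}(S)$ to $\operatorname{hi}(S)$. Two facts about these intervals give both closure properties.

**Lemma A (separation).** *For flat $S$ and $T$, we have $S\gg T$ if and only if there are $X,Y,U$ with*
$$S=X+U,\qquad T=Y+U,\qquad \operatorname{lo}(X)\sqsupset\operatorname{hi}(Y).$$

*Proof.* Suppose $S\gg T$. Take $U=S_{\rm var}\cap T_{\rm var}$, $X=S-U$ and $Y=T-U$. Then $Y_{\rm var}=T_{\rm var}-S_{\rm var}$. So $\operatorname{lo}(X)\sqsupset\operatorname{hi}(Y)$ is the inequality in (2), with $|U|$ subtracted from both middle entries.

Conversely, adding $\operatorname{lo}(U)$ to both sides of $\operatorname{lo}(X)\sqsupset\operatorname{hi}(Y)$ gives $\operatorname{lo}(S)\sqsupset\operatorname{lo}(T)+[Y_{\rm var}]$. Since $Y_{\rm var}\supseteq T_{\rm var}-S_{\rm var}$, we get $S\gg T$ from (1) and (2). ∎

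**Lemma B (bounds).** *For every term $t$,*
$$\operatorname{lo}(\nabla t)\sqsupseteq(\emptyset,1,\emptyset)\qquad\text{and}\qquad(\{t\},1,\emptyset)\sqsupseteq\operatorname{hi}(\nabla t).$$

*Proof.* The first inequality holds entry by entry, because $\nabla t\neq\emptyset$. The second is an equality if $t$ is big or a variable. Otherwise the first entry of $\operatorname{hi}(\nabla t)$ is a possibly empty multiset of proper subterms of $t$. By part 3 it is smaller than $\{t\}$. ∎

### 3.6 Contexts

Let $s\succ t$. It suffices to treat a context $f(\dots,\Box,\dots)$ of depth one. By (W2) we may assume $w(s)=w(t)$, so $s$ is not a variable. If $f$ is not AC, case 2 applies.

If $f$ is AC, we need $\nabla s+\nabla u\gg\nabla t+\nabla u$, where $u$ is the other argument. By Lemma A it suffices to show either $\nabla s\gg\nabla t$ or $\operatorname{lo}(\nabla s)\sqsupset\operatorname{hi}(\nabla t)$.

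If $s$ is big, Lemma B gives
$$\operatorname{lo}(\nabla s)=(\{s\},1,\emptyset)\sqsupset(\{t\},1,\emptyset)\sqsupseteq\operatorname{hi}(\nabla t).$$
This covers case 0, because there $s$ has root $e$ by (W1), and $e>f$.

If $s$ is not big, then $s\succ t$ holds by one of cases 1–3, so $f\ge\operatorname{root}(s)\ge\operatorname{root}(t)$. There are two possibilities.

- If $t$ has root $f$, then so does $s$, and $\nabla s\gg\nabla t$ by definition.
- If $t$ is small, then $\operatorname{hi}(\nabla t)=(\emptyset,1,\{t\})$. The key $\operatorname{lo}(\nabla s)$ is greater, since it either equals $(\emptyset,1,\{s\})$ or has middle entry at least $2$.

This proves part 4.

### 3.7 Substitutions

Fix $\sigma$. We prove that $s\succ t$ implies $s\sigma\succ t\sigma$ by induction on the size of $s$. By (W2) we have $s\sigma\gtrsim t\sigma$, and we may assume $w(s\sigma)=w(t\sigma)$ and $w(s)=w(t)$. In case 0, $t\sigma$ is a proper subterm of $s\sigma$, so part 3 applies. Case 1 is unaffected by $\sigma$. Case 2 follows from the induction hypothesis.

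Consider case 3. For a key $a$, let $a\sigma$ be the result of applying $\sigma$ to every term in it, keeping the middle entry. For a flat multiset $Z$, let
$$Z'=\sum_{z\in Z}\nabla(z\sigma).$$
We claim that *substitution shrinks intervals*:
$$\operatorname{lo}(Z')\sqsupseteq\operatorname{lo}(Z)\sigma\qquad\text{and}\qquad\operatorname{hi}(Z)\sigma\sqsupseteq\operatorname{hi}(Z'). \tag{3}$$
All four expressions are additive in $Z$, so it suffices to take $Z=\{z\}$. If $z$ is not a variable, then $z\sigma$ has the same root as $z$, and both inequalities are equalities. If $z$ is a variable, they are exactly Lemma B for the term $z\sigma$. This proves (3).

By Lemma A, write $\nabla s=X+U$ and $\nabla t=Y+U$ with $\operatorname{lo}(X)\sqsupset\operatorname{hi}(Y)$. This comparison involves terms only through equalities and through relations $u\succ v$ with $u\in X$. Each such $u$ is a proper subterm of $s$, so by induction the comparison is preserved by $\sigma$. With (3), we obtain
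$$\operatorname{lo}(X')\ \sqsupseteq\ \operatorname{lo}(X)\sigma\ \sqsupset\ \operatorname{hi}(Y)\sigma\ \sqsupseteq\ \operatorname{hi}(Y').$$
Since $\nabla(s\sigma)=X'+U'$ and $\nabla(t\sigma)=Y'+U'$, Lemma A gives $\nabla(s\sigma)\gg\nabla(t\sigma)$. Hence $s\sigma\succ t\sigma$. This proves part 5 and the theorem. ∎

## 4. Subterm coefficients

The same argument proves the extension to subterm coefficients [1, Theorem 8.2], whose proof is omitted there. Such coefficients are due to Ludwig and Waldmann [10].

Choose positive integers $c(g,i)$ for all argument positions, with $c(f,1)=c(f,2)=1$ for every AC symbol $f$. Keep $w$ and $|\cdot|_x$ unchanged on variables, and redefine them on $t=g(t_1,\dots,t_n)$ by
$$w(t)=w(g)+\sum_i c(g,i)\,w(t_i),\qquad |t|_x=\sum_i c(g,i)\,|t_i|_x .$$

**Corollary.** *The resulting relation $\succ$ is an AC-compatible simplification order.*

*Proof.* Sections 3.1–3.7 use only four properties of $w$ and $|\cdot|_x$, and each still holds.

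- Both are AC-invariant, because AC symbols have coefficients $1$.
- We have $|t|_x>0$ exactly when $x$ occurs in $t$.
- (W1) holds as before, because all coefficients are at least $1$.
- (W2) holds because a context multiplies $w(s)-w(t)$ and every $d_x$ by a positive integer, and the two formulas for substitutions are unchanged. ∎

## 5. Comparison with the earlier proof

The comparison below is with the written proof in [1]. I have not examined the details of the formal development [6].

| Part | Proof in [1] | Proof above |
|---|---|---|
| Strict order | Lemmas 5.4 and A.1–A.3. The order is split into auxiliary relations $>_{01}$, $>_{23,k}$ and $>_k$, and reassembled using order pairs. | One induction. The AC case is the triangle inequality. |
| Contexts | Lemmas 5.6 and 5.7. Four cases on the roots, each assigned to clauses (a)–(c). | Three cases. One is the definition, and two are direct comparisons of keys. |
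| Substitutions | Lemmas 5.8 and 5.9. A seven-step multiset calculation with two case-dependent relations, followed by an analysis of its equality case, a cardinality estimate, an argument for the small terms, and a case split over (a)–(c). | Inequality (3), checked on a single term, and one chain of three inequalities. |
| Non-AC cases | Partly referred to the standard KBO proof. | Included. |

The main saving has a simple explanation. Substituting an $f$-rooted term for a variable of $T$ increases $|T|$, which can destroy clause (b) or (c). The proof in [1] follows the big terms, the cardinalities and the small terms separately, to show that clause (a) takes over whenever this happens. In the upper key, such an increase of the middle entry comes with a strict decrease of the first entry, so the key as a whole goes down. Lemma B records this for one variable, and additivity gives the general case.

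Several ingredients are inherited. Comparing big arguments first, then the number of arguments, and then the rest goes back to Rubio [5] and to Korovin and Voronkov [4]. Rubio's definition already considers the big arguments both with and without the variables. The induction on size, the case split on roots, the multiset of common variables, and the fact that a term dominates its own flattening all occur in [1]. The new ingredients are the additive calculation with (2), the separation criterion of Lemma A, and the shrinking property (3).
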